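\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.22in]{geometry}
\usepackage{hyperref}
\hypersetup{hidelinks}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\id}{\operatorname{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\title{Maximal projection constants of symmetric spaces in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $\lambda_n^S(\K)$ be the largest absolute projection constant of an $n$-dimensional space over $\K$ with a $1$-symmetric basis. Its asymptotic behaviour was left open by the work of K\"onig, Sch\"utt and Tomczak-Jaegermann and of Chalmers and Lewicki. We prove that $\lambda_n^S(\K)/\sqrt n$ converges, for real and for complex scalars, and we identify the limit $\Lambda_{\K}$ as the supremum of an explicit energy on the unit sphere of $\ell_2\oplus_2L_2[0,1]$. From this formula we obtain
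\[
 0.8340<\Lambda_{\R}<0.8356,\qquad 0.899<\Lambda_{\C}<0.9.
\]
In particular, in high dimensions the projection constant of a symmetric space exceeds the Euclidean one by less than $4.8\%$ over $\R$ and by less than $1.6\%$ over $\C$.
\end{abstract}
\maketitle

\section{Introduction}
Let $\K$ be $\R$ or $\C$. The absolute projection constant $\lambda(X)$ of a finite-dimensional normed space $X$ over $\K$ is the smallest number such that every Banach space containing $X$ isometrically admits a projection onto $X$ of norm at most $\lambda(X)$. Kadets and Snobar \cite{KSN} proved that $\lambda(X)\le\sqrt{\dim X}$, and K\"onig \cite{Ko} showed that the coefficient $1$ is asymptotically optimal. The classical spaces have a smaller coefficient. If
\[
 \gamma_{\R}=\sqrt{2/\pi}=0.7978\ldots,\qquad \gamma_{\C}=\sqrt\pi/2=0.8862\ldots,
\]
then $\lambda(\ell_p^n)\sim\gamma_{\K}\sqrt n$ for $1\le p\le2$; see \cite[Theorem~1]{KST}.

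A norm on $\K^n$ is called symmetric if it does not change when the coordinates are permuted or multiplied by scalars of modulus one. Put
\[
 \lambda_n^S(\K)=\sup\{\lambda(X): X=(\K^n,\norm{\cdot})\text{ is symmetric}\}.
\]
The problem considered here is to find the asymptotic behaviour of $\lambda_n^S(\K)/\sqrt n$.

K\"onig, Sch\"utt and Tomczak-Jaegermann \cite{KST} proved that this ratio is bounded by a constant smaller than $1$ for $n\ge2$. In the other direction, Chalmers and Lewicki \cite{CL1,CL2} constructed real symmetric spaces whose projection constants exceed that of $\ell_2^n$. Their estimate gives
\begin{equation}\label{eq:CL}
 \liminf_{n\to\infty}\frac{\lambda_n^S(\R)}{\sqrt n}\ge0.8332\ldots>\frac1{2-\sqrt{2/\pi}}=0.8318\ldots,
\end{equation}
the last number being the answer conjectured by K\"onig. Lewicki \cite{Le} later showed that the first inequality in \eqref{eq:CL} is strict. To our knowledge, no upper bound close to \eqref{eq:CL} was available, and it was not known whether the ratio converges.

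We show that it converges and determine the limit by a variational formula. The following random variables are used throughout and are all independent: $\omega,\omega',\omega_k,\omega_k'$ are uniform on $\{z\in\K:|z|=1\}$; $U_k,U_k'$ are uniform on $[0,1]$; and $g$ is a standard Gaussian variable in $\K$, so that $\E|g|^2=1$ and $\E|g|=\gamma_{\K}$. Let $\cH$ be the real Hilbert space $\ell_2\oplus_2L_2[0,1]$. For $u=(a,\xi)$ and $v=(b,\zeta)$ in $\cH$ define
\begin{equation}\label{eq:kernel}
 \cK(u,v)=\E\left|\sum_{k}\omega_ka_k\zeta(U_k)+\sum_{k}\omega_k'b_k\xi(U_k')+\norm{\xi}_2\norm{\zeta}_2\,g\right|.
\end{equation}
The series converge in mean square. Put
\begin{equation}\label{eq:Lambda}
 \Lambda_{\K}=\sup_\mu\iint\cK(u,v)\,d\mu(u)\,d\mu(v),
\end{equation}
where $\mu$ runs through the Borel probability measures on the unit sphere of $\cH$.

\begin{theorem}\label{thm:limit}
For each $\K\in\{\R,\C\}$,
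\[
 \lim_{n\to\infty}\frac{\lambda_n^S(\K)}{\sqrt n}=\Lambda_{\K}.
\]
\end{theorem}

The pair $(a,\xi)$ represents a vector of $\K^n$ with a few large coordinates $a_k$ and with remaining coordinates $\xi(i/n)/\sqrt n$. Thus only two scales matter for the maximum. Coordinates of intermediate size never increase it in the limit.

The formula is explicit enough to locate the constants.

\begin{theorem}\label{thm:numbers}
Let $\theta_0=\arcsin\frac{\pi-2}{\pi+2}$. Then
\[
 0.8340<\frac1{\theta_0+\cos\theta_0}\le\Lambda_{\R}<0.8356,\qquad 0.899<\Lambda_{\C}<0.9.
\]
\end{theorem}

It follows that $1.045<\Lambda_{\R}/\gamma_{\R}<1.048$ and $1.014<\Lambda_{\C}/\gamma_{\C}<1.016$. By \eqref{eq:identity} below, the smallest $1$-summing norm of the identity of a symmetric $n$-dimensional space is asymptotic to $\sqrt n/\Lambda_{\K}$. We do not obtain a closed form for $\Lambda_{\K}$.

Our method comes from N\'u\~nez-Alarc\'on, Pellegrino and Serrano-Rodr\'iguez \cite{NPS}, who built on Kwapie\'n and Sch\"utt \cite{KS} to find the leading coefficient of $\lambda(\ell_{2,s}^n)$. They express the projection constant through mixtures of averages over permutations. They then separate the pairs of indices $(i,j)$ into a dense range $ij\gg n$, where the average is Gaussian, a sparse range $ij\ll n$, and a transition range. For their Lorentz norms the last two ranges are negligible. For a general symmetric norm the transition range is not: it produces the two series in \eqref{eq:kernel}, and also terms of Poisson type. The new step in Theorem~\ref{thm:limit} is a comparison, given by Lemma~\ref{lem:scaling} and \eqref{eq:key}, which removes the Poisson terms without loss. For Theorem~\ref{thm:numbers} we majorize $\cK$ by a kernel that satisfies a reverse Cauchy--Schwarz inequality. This reduces the upper bound to an inequality in one variable.

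\section{Preliminaries}
The field is fixed, and we write $\gamma=\gamma_{\K}$ and $\Lambda=\Lambda_{\K}$. The dual of $X=(\K^n,\norm{\cdot})$ is identified with $\K^n$ through $\langle x,y\rangle=\sum_ix_iy_i$, and $B_{X^*}$ is its closed unit ball.

We use two classical facts about the $1$-summing norm $\pi_1(\id_X)$. By Pietsch's domination theorem \cite[Theorem~2.12]{DJT}, it is the least constant $C$ for which some probability measure $\eta$ on $B_{X^*}$ satisfies
\begin{equation}\label{eq:pietsch}
 \norm{x}\le C\int|\langle x,y\rangle|\,d\eta(y)\qquad(x\in X).
\end{equation}
If $X$ is symmetric, then
\begin{equation}\label{eq:identity}
 \lambda(X)\,\pi_1(\id_X)=n.
\end{equation}
This is due to Garling and Gordon \cite{GG}; a proof for both fields is in \cite[Lemma~3]{NPS}.

Let $\sigma$ be a uniform random permutation of $\{1,\dots,n\}$, independent of the other variables. For $x,y\in\K^n$ put
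\[
 Z(x,y)=\sqrt n\sum_{i=1}^n\omega_ix_iy_{\sigma(i)},\qquad K_n(x,y)=\E|Z(x,y)|.
\]
The kernel $K_n$ is symmetric in $x$ and $y$. For $y\ne0$ it is a symmetric norm in $x$. Since $\E|Z(x,y)|^2=\norm x_2^2\norm y_2^2$,
\begin{equation}\label{eq:lip}
 |K_n(x,y)-K_n(x',y)|\le\norm{x-x'}_2\norm y_2.
\end{equation}
Define
\[
 \kappa_n=\max_\mu\iint K_n(x,y)\,d\mu(x)\,d\mu(y),
\]
where $\mu$ runs through the probability measures on the Euclidean unit sphere of $\K^n$. The maximum exists by weak compactness. Descriptions of maximal projection constants of the following kind go back to \cite{KTJ} and, for symmetric spaces, to \cite{CL2}. We give a short proof of the version we need.

\begin{lemma}\label{lem:finite}
For every $n$, $\lambda_n^S(\K)=\kappa_n\sqrt n$.
\end{lemma}
\begin{proof}
Let $X$ be symmetric, and let $\eta$ satisfy \eqref{eq:pietsch} with $C=\pi_1(\id_X)$. Averaging \eqref{eq:pietsch} over permutations and phases of $x$ gives
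\[
 \norm x\le Cn^{-1/2}\int K_n(x,y)\,d\eta(y).
\]
For $x\in B_{X^*}$ we have $\norm x_2^2=\langle\bar x,x\rangle\le\norm{\bar x}=\norm x$. Integrate in $x$ against $\eta$, and use the homogeneity of $K_n$ and Cauchy--Schwarz:
\[
 \int\norm x_2^2\,d\eta\le Cn^{-1/2}\kappa_n\left(\int\norm x_2\,d\eta\right)^2\le Cn^{-1/2}\kappa_n\int\norm x_2^2\,d\eta.
\]
The left-hand side is positive, so $C\ge\sqrt n/\kappa_n$. By \eqref{eq:identity}, $\lambda(X)\le\kappa_n\sqrt n$.

Conversely, let $\mu$ attain $\kappa_n$, and let $X$ have the symmetric norm $\norm x=\int K_n(x,y)\,d\mu(y)$. For a Euclidean unit vector $x$, differentiation of the energy of $(1-t)\mu+t\delta_x$ at $t=0$ gives $\norm x\le\kappa_n$. Since $\int\norm y\,d\mu=\kappa_n$, equality holds on the support of $\mu$.

For $y$ in this support, choose $w\in B_{X^*}$ with $\langle y,w\rangle=\kappa_n$. From $\norm\cdot\le\kappa_n\norm\cdot_2$ we get $\norm w_2\le\kappa_n$, and so $w=\kappa_n\bar y$. By symmetry, all vectors obtained from $\kappa_ny$ by permutations and phases belong to $B_{X^*}$. The definition of $\norm x$ is therefore an instance of \eqref{eq:pietsch} with $C=\sqrt n/\kappa_n$. Hence $\lambda(X)\ge\kappa_n\sqrt n$.
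\end{proof}

The kernel $\cK$ is symmetric and positively homogeneous in each variable. Computing a second moment as for \eqref{eq:lip} gives
\[
 |\cK(u,v)-\cK(u',v)|\le\norm{u-u'}\norm v.
\]
Two consequences will be used. First, $\Lambda$ does not change if $\mu$ is allowed to live on the closed unit ball of $\cH$. Second, it suffices in \eqref{eq:Lambda} to take finitely supported measures on the dense subset $\mathcal D$ of the sphere formed by the vectors $(a,\xi)$ with $a$ finitely supported and $\xi$ continuous and not identically zero.

As in Haagerup's work on the Khintchine inequality \cite{Ha}, first moments will be computed from characteristic functions. Call a $\K$-valued random variable $Z$ invariant if its law is unchanged by multiplication by scalars of modulus one. With $d=\dim_{\R}\K$, put
\[
 \varphi_Z(t)=\E\cos(t\sqrt d\,\re Z).
\]
These functions multiply when independent invariant variables are added, and $\varphi_g(t)=e^{-t^2/2}$. From $|w|=\frac2\pi\int_0^\infty(1-\cos tw)t^{-2}dt$ for $w\in\R$, and $\E|\re Z|=\E|\re\omega|\,\E|Z|$, we obtain
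\begin{equation}\label{eq:fourier}
 \E|Z|=c\int_0^\infty(1-\varphi_Z(t))\frac{dt}{t^2},
\end{equation}
where $c=2/\pi$ over $\R$ and $c=1/\sqrt2$ over $\C$. If $\E|Z|^2\le1$, then
\begin{equation}\label{eq:dominated}
 0\le\frac{1-\varphi_Z(t)}{t^2}\le\min\left\{\frac12,\frac2{t^2}\right\}.
\end{equation}
Finally, by Taylor's formula, the function $\chi=\varphi_\omega$ satisfies
\begin{equation}\label{eq:chi}
 \frac{t^2}2(1-t^2)\le1-\chi(t)\le\frac{t^2}2.
\end{equation}

\section{Averages over permutations}
We begin with a standard form of Poisson approximation for a random permutation.

\begin{lemma}\label{lem:poisson}
Given $L_0,\varepsilon>0$, there are $\delta>0$ and $N_0$ with the following property. Let $N\ge N_0$, and let $(h_{ij})$ be a nonnegative $N\times N$ matrix whose row averages and column averages are at most $\delta$. If $L=\frac1N\sum_{i,j}h_{ij}\le L_0$, then a uniform permutation $\sigma$ of $\{1,\dots,N\}$ satisfies
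\[
 \left|\E\prod_{i=1}^N(1-h_{i\sigma(i)})-e^{-L}\right|\le\varepsilon.
\]
\end{lemma}
\begin{proof}
Let $T_r=N^{-r}\sum h_{i_1j_1}\cdots h_{i_rj_r}$, the sum being over distinct $i_1,\dots,i_r$ and distinct $j_1,\dots,j_r$, and let $T_0=1$. Expanding the product gives
\[
 \E\prod_{i=1}^N(1-h_{i\sigma(i)})=\sum_{r=0}^N\frac{(-1)^r}{r!}\,\frac{N^r(N-r)!}{N!}\,T_r.
\]
Without the distinctness conditions, $T_r$ would equal $L^r$. The tuples with $i_1=i_2$ contribute at most $\delta L^{r-1}$ to $L^r$, and the same holds for every other coincidence. Hence
\[
 0\le L^r-T_r\le r(r-1)\delta L_0^{r-1}.
\]
The factor $N^r(N-r)!/N!$ tends to $1$ for fixed $r$. It is at most $e^r$, because $N!/(N-r)!\ge(N!)^{r/N}\ge(N/e)^r$. Thus the $r$th term is bounded in modulus by $(eL_0)^r/r!$. Its difference from $(-L)^r/r!$ tends to zero, uniformly over the admissible matrices, as $\delta\to0$ and $N\to\infty$. The assertion follows by dominated convergence.
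\end{proof}

The large coordinates have to be kept apart, since each of them occurs exactly once in $Z(x,y)$. Given $x,y\in[0,\infty)^n$, $k<n$ and $t\ge0$, put $h_{ij}=1-\chi(t\sqrt n\,x_iy_j)$ and
\[
 P(t)=\prod_{i\le k}\Big(1-\frac1n\sum_{j=1}^nh_{ij}\Big)\prod_{j\le k}\Big(1-\frac1n\sum_{i=1}^nh_{ij}\Big),\qquad
 L(t)=\frac1n\sum_{i,j>k}h_{ij}.
\]

\begin{lemma}\label{lem:char}
Given $T\ge1$ and $\varepsilon>0$, there is $\rho>0$ such that the following holds for every $k$ and all $n\ge n_0(k,T,\varepsilon)$. If $x,y\in[0,\infty)^n$ have Euclidean norm at most $1$, and $x_i,y_i\le\rho$ for $i>k$, then
\[
 \big|\varphi_{Z(x,y)}(t)-P(t)e^{-L(t)}\big|\le\varepsilon\qquad(0\le t\le T).
\]
\end{lemma}
\begin{proof}
Integration over the phases gives $\varphi_{Z(x,y)}(t)=\E\prod_i(1-h_{i\sigma(i)})$, and all factors lie in $[-1,1]$. Except on an event of probability at most $k^2/n$, we have $\sigma(i)>k$ for all $i\le k$. Condition on the latter event.

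The tuples $J=(\sigma(i))_{i\le k}$ and $I=(\sigma^{-1}(j))_{j\le k}$ are then independent, and each is uniform among the tuples of distinct elements of $\{k+1,\dots,n\}$. Their joint law is within $O(k^2/n)$, in total variation, of that of $2k$ independent uniform elements of $\{1,\dots,n\}$. Therefore
\begin{equation}\label{eq:heads}
 \E\prod_{i\le k}(1-h_{iJ_i})\prod_{j\le k}(1-h_{I_jj})=P(t)+O(k^2/n).
\end{equation}

Given $I$ and $J$, the permutation is a uniform bijection between the remaining $N=n-2k$ rows and columns. Suppose that $n\ge4k$. By \eqref{eq:chi}, $h_{ij}\le T^2nx_i^2y_j^2/2$. Hence the remaining submatrix has row and column averages at most $T^2\rho^2$, and the sum $L'$ of its entries divided by $N$ is at most $T^2$. Take $\rho$ small, depending only on $T$ and $\varepsilon$, and $n$ large. By Lemma~\ref{lem:poisson}, the conditional mean of the product of the remaining factors is within $\varepsilon/2$ of $e^{-L'}$. Moreover,
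\[
 |L'-L(t)|\le T^2\Big(\frac{2k}n+\sum_{j\le k}x_{I_j}^2+\sum_{i\le k}y_{J_i}^2\Big),
\]
and the right-hand side has mean $O(T^2k/n)$. Together with \eqref{eq:heads}, this proves the lemma.
\end{proof}

\section{The asymptotic constant}
By Lemma~\ref{lem:finite}, Theorem~\ref{thm:limit} amounts to $\kappa_n\to\Lambda$. For $\tau\ge0$ and an integrable invariant variable $Y$ independent of $g$, formula \eqref{eq:fourier} gives
\begin{equation}\label{eq:excess}
 \Delta(Y,\tau):=\E|Y+\tau g|-\gamma\tau=c\int_0^\infty e^{-\tau^2t^2/2}(1-\varphi_Y(t))\frac{dt}{t^2}\ge0.
\end{equation}

\begin{lemma}\label{lem:scaling}
Let $Y_1,Y_2,g$ be independent, with $Y_1,Y_2$ invariant and integrable. If $p,q\in[0,1]$ and $r=\max\{p,q\}$, then
\[
 \Delta(qY_1+pY_2,r\tau)\le\Delta(Y_1+Y_2,\tau)\qquad(\tau\ge0).
\]
\end{lemma}
\begin{proof}
For $r=0$ the left-hand side vanishes. For $r>0$ it equals $r\Delta(\frac qrY_1+\frac prY_2,\tau)$. The function $(\alpha,\beta)\mapsto\E|\alpha Y_1+\beta Y_2+\tau g|$ is even and convex in each variable, so its maximum on $[0,1]^2$ is attained at $(1,1)$. It remains to use $r\le1$ and $\Delta\ge0$.
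\end{proof}

\subsection*{An upper estimate for the averages}
Fix $T\ge1$. Let $\rho$ be given by Lemma~\ref{lem:char} with $\varepsilon=T^{-2}$, and fix an integer $M\ge\max\{6T^6,1/\rho\}$. Below, $n$ is large in terms of $T$ and $M$. Let $\mu$ attain $\kappa_n$. By symmetry we may assume that $\mu$ is carried by nonnegative non-increasing unit vectors. Such vectors satisfy $x_i\le i^{-1/2}$.

The $M$ intervals $(k,M^2k]$, with $k=1,M^2,\dots,M^{2M-2}$, are disjoint. For one of these values of $k$, therefore,
\[
 \int\sum_{k<i\le M^2k}x_i^2\,d\mu(x)\le\frac1M.
\]
Fix this $k$, and let $\hat x$ be obtained from $x$ by replacing the coordinates in $(k,M^2k]$ with zero. By \eqref{eq:lip},
\begin{equation}\label{eq:gap}
 \kappa_n\le\iint K_n(\hat x,\hat y)\,d\mu(x)\,d\mu(y)+\frac2{\sqrt M}.
\end{equation}

Put $m=n/(Mk)$, which exceeds $M^2k$ for large $n$. We associate with $x$ an element of $\cH$. Let
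\[
 a=(x_1,\dots,x_k,0,\dots),\qquad s=\Big(\sum_{i>k}\hat x_i^2\Big)^{1/2}.
\]
Let $\xi_0$ be the step function on $[0,1]$ whose value on $(\frac{i-1}n,\frac in]$ is $\sqrt n\,x_i$ if $i>m$, and zero otherwise. Then $\norm{\xi_0}_2\le s$, and we can write
\[
 \xi_0=p\,\xi,\qquad 0\le p\le1,\qquad\norm\xi_2=s.
\]
If $\xi_0=0$, take $p=0$ and let $\xi$ be the constant $s$. The vector $u(x)=(a,\xi)$ lies in the unit ball of $\cH$ and is a Borel function of $x$. In effect, the mass of the coordinates between $M^2k$ and $m$ has been moved to the coordinates beyond $m$.

Let $y$ be a second vector, with corresponding data $b,s',q,\zeta$. Put $\tau=ss'$, $r=\max\{p,q\}$ and
\[
 Y_1=\sum_{i\le k}\omega_ia_i\zeta(U_i),\qquad Y_2=\sum_{j\le k}\omega_j'b_j\xi(U_j'),\qquad Y=qY_1+pY_2.
\]
Let $P$ and $L$ be formed from $\hat x$, $\hat y$ and $k$, and let $0\le t\le T$. The function $\varphi_Y$ is obtained from $P$ by replacing $h_{ij}$ with zero when $i,j\le m$. This changes each of the $2k$ factors by at most $2m/n$, and the factors remain in $[-1,1]$. Thus
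\begin{equation}\label{eq:P}
 |P(t)-\varphi_Y(t)|\le\frac4M.
\end{equation}

By \eqref{eq:chi}, $L(t)\le\tau^2t^2/2$. For a lower bound we keep only the dense pairs. If $i>k$, $j>m$ and $\hat x_i\ne0$, then $ij>Mn$, and so $n\hat x_i^2\hat y_j^2\le1/M$. The sum of $\hat x_i^2\hat y_j^2$ over these pairs is $q^2\tau^2$. Apply \eqref{eq:chi} to them, and argue in the same way with $x$ and $y$ interchanged. We obtain
\begin{equation}\label{eq:L}
 \frac{r^2\tau^2t^2}2-\frac{T^4}M\le L(t)\le\frac{\tau^2t^2}2.
\end{equation}
The function $\varphi_Y$ may change sign, so neither bound can be substituted directly in $\varphi_Ye^{-L}$. We use them in two separate nonnegative terms:
\begin{align}\label{eq:key}
 1-\varphi_Ye^{-L}&=(1-e^{-L})+e^{-L}(1-\varphi_Y)\notag\\
 &\le\big(1-e^{-\tau^2t^2/2}\big)+e^{-r^2\tau^2t^2/2}(1-\varphi_Y)+\frac{2T^4}M.
\end{align}

For $i>k$ we have $\hat x_i,\hat y_i\le1/M\le\rho$. Hence Lemma~\ref{lem:char} applies when $n$ is large, uniformly over the finitely many possible values of $k$. Since $(4+2T^4)/M\le T^{-2}$, \eqref{eq:P} and \eqref{eq:key} give
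\[
 1-\varphi_{Z(\hat x,\hat y)}(t)\le\big(1-e^{-\tau^2t^2/2}\big)+e^{-r^2\tau^2t^2/2}(1-\varphi_Y(t))+\frac2{T^2}.
\]
Insert this in \eqref{eq:fourier} for $1/T\le t\le T$. By \eqref{eq:dominated}, the remaining values of $t$ contribute at most $3/T$. Using \eqref{eq:excess} and then Lemma~\ref{lem:scaling}, we find
\begin{align*}
 K_n(\hat x,\hat y)&\le\gamma\tau+\Delta(Y,r\tau)+\frac5T\\
 &\le\gamma\tau+\Delta(Y_1+Y_2,\tau)+\frac5T=\cK(u(x),u(y))+\frac5T.
\end{align*}
The image of $\mu$ under $u$ is a probability measure on the unit ball of $\cH$. Thus \eqref{eq:gap} yields $\kappa_n\le\Lambda+6/T$ for all large $n$. Since $T$ is arbitrary,
\begin{equation}\label{eq:limsup}
 \limsup_{n\to\infty}\kappa_n\le\Lambda.
\end{equation}

\subsection*{A lower estimate for the averages}
Let $\mu$ be a finitely supported probability measure on $\mathcal D$. Choose $k$ such that $a_i=0$ for all $i>k$ and all $(a,\xi)$ in its support. For such a vector $u=(a,\xi)$, let $x^{(n)}(u)$ be the Euclidean normalization of
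\[
 \Big(|a_1|,\dots,|a_k|,\ \frac{|\xi((k+1)/n)|}{\sqrt n},\dots,\frac{|\xi(1)|}{\sqrt n}\Big).
\]
The normalizing factor tends to $1$, and the coordinates beyond $k$ are $O(n^{-1/2})$.

Let $v=(b,\zeta)$ also belong to the support of $\mu$, and form $P$ and $L$ from $x^{(n)}(u)$ and $x^{(n)}(v)$. Convergence of Riemann sums and \eqref{eq:chi} show that, for each $t$,
\begin{gather*}
 P(t)\to\prod_{i\le k}\int_0^1\chi(ta_i\zeta(w))\,dw\ \prod_{j\le k}\int_0^1\chi(tb_j\xi(w))\,dw,\\
 L(t)\to\frac{t^2}2\norm\xi_2^2\norm\zeta_2^2.
\end{gather*}
By Lemma~\ref{lem:char}, the characteristic function of $Z(x^{(n)}(u),x^{(n)}(v))$ converges pointwise to that of the sum in \eqref{eq:kernel}. Now \eqref{eq:fourier} and \eqref{eq:dominated} give $K_n(x^{(n)}(u),x^{(n)}(v))\to\cK(u,v)$. Consequently
\[
 \liminf_{n\to\infty}\kappa_n\ge\iint\cK\,d\mu\,d\mu.
\]
The supremum of the right-hand side is $\Lambda$. With \eqref{eq:limsup} and Lemma~\ref{lem:finite}, this proves Theorem~\ref{thm:limit}.

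\section{Numerical estimates}
For $z\ge0$ put $f(z)=\E|\sqrt z+g|$. The classical formulas for the folded normal and Rice distributions read
\begin{equation}\label{eq:explicit}
 f(z)=\begin{cases}
 \gamma e^{-z/2}+\sqrt z\,\operatorname{erf}\sqrt{z/2},&\K=\R,\\[1mm]
 \gamma e^{-z/2}\big((1+z)I_0(z/2)+zI_1(z/2)\big),&\K=\C,
 \end{cases}
\end{equation}
where $I_0,I_1$ are the modified Bessel functions. In both cases $f(0)=\gamma$, $f'(0)=\gamma/2$ and $f(z)\ge\sqrt z$. All values of $f$ quoted below are evaluations of \eqref{eq:explicit}.

\subsection*{The lower bounds}
For $0\le\theta\le\pi/2$, let $u_\theta=(\cos\theta\,e_1,\sin\theta\,\mathbf 1)\in\cH$. Examples based on a large coordinate and a flat part originate in \cite{CL1,CL2}; in the real case we use a continuum of them. By \eqref{eq:kernel},
\begin{equation}\label{eq:angles}
 \cK(u_\theta,u_\phi)=\E|\omega\cos\theta\sin\phi+\omega'\sin\theta\cos\phi+g\sin\theta\sin\phi|.
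\end{equation}
Omitting independent terms of mean zero can only decrease this expectation.

Let $\K=\R$. Then $\cK(u_\theta,u_\phi)\ge\cos\theta\sin\phi$ for $\theta\le\phi$, and $\cK(u_{\pi/2},u_{\pi/2})=\gamma$. Let $\nu$ be the sum of Lebesgue measure on $[0,\theta_0]$ and a mass $\cos\theta_0$ at $\pi/2$. For $0\le\theta\le\theta_0$,
\[
 \int\cK(u_\theta,u_\phi)\,d\nu(\phi)\ge\sin^2\theta+\cos\theta(\cos\theta-\cos\theta_0)+\cos\theta\cos\theta_0=1.
\]
Since $\sin\theta_0=(1-\gamma^2)/(1+\gamma^2)$ and $\cos\theta_0=2\gamma/(1+\gamma^2)$, we also have
\[
 \int\cK(u_{\pi/2},u_\phi)\,d\nu(\phi)\ge\sin\theta_0+\gamma\cos\theta_0=1.
\]
The total mass of $\nu$ is $\theta_0+\cos\theta_0=1.19893\ldots$. After normalization we obtain
\[
 \Lambda_{\R}\ge\frac1{\theta_0+\cos\theta_0}=0.83407\ldots.
\]

Let $\K=\C$ and $\sin\theta=1/6$. Since $f(35)>5.958$ and $\E|\omega+\omega'|=4/\pi$, \eqref{eq:angles} gives
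\[
 \cK(u_\theta,u_{\pi/2})=\frac{f(35)}6>0.993,\qquad\cK(u_\theta,u_\theta)\ge\frac4\pi\cdot\frac{\sqrt{35}}{36}>0.209.
\]
With masses $0.88$ at $u_{\pi/2}$ and $0.12$ at $u_\theta$, it follows that
\[
 \Lambda_{\C}>0.7744\cdot0.8862+0.2112\cdot0.993+0.0144\cdot0.209>0.899.
\]

\subsection*{Reduction of the upper bounds to one variable}
For finitely supported measures $\nu,\nu'$ on $[0,\infty)$, put
\[
 Q(\nu,\nu')=\iint f(z+z')\,d\nu(z)\,d\nu'(z').
\]
Inequality \eqref{eq:reverse} below is the usual consequence of negative definiteness; see \cite{BCR} for the general theory.

\begin{lemma}\label{lem:f}
The function $f$ is concave, and $D(z)=f(z)^2-z$ is non-increasing. For positive finitely supported measures $\nu,\nu'$,
\begin{equation}\label{eq:reverse}
 Q(\nu,\nu)\,Q(\nu',\nu')\le Q(\nu,\nu')^2.
\end{equation}
\end{lemma}
\begin{proof}
Combine the identities
\begin{gather*}
 |w|=\frac1{2\sqrt\pi}\int_0^\infty\big(1-e^{-t|w|^2}\big)t^{-3/2}\,dt,\\
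 \E e^{-t|\sqrt z+g|^2}=(1+2t/d)^{-d/2}\exp\Big(-\frac{tz}{1+2t/d}\Big).
\end{gather*}
They give $f(z)=\gamma+\int(1-e^{-tz})\,d\varrho(t)$ for a positive measure $\varrho$ on $(0,\infty)$. Hence $f$ is concave. If $\nu$ and $\nu'$ have equal mass, then
\[
 Q(\nu-\nu',\nu-\nu')=-\int\Big(\int e^{-tz}\,d(\nu-\nu')(z)\Big)^2d\varrho(t)\le0.
\]
Thus $Q(\nu,\nu)+Q(\nu',\nu')\le2Q(\nu,\nu')$. The arithmetic--geometric mean inequality gives \eqref{eq:reverse} for equal masses, and homogeneity gives it in general.

For $x>0$, put $W=x+g$ and $\psi(x)=\E|W|$. Given $|W|=r$, the direction $\omega=W/r$ has density proportional to $\exp(dxr\re\omega)$ with respect to the uniform measure. The conditional mean $m(r)$ of $\re\omega$ is therefore non-decreasing in $r$. By Chebyshev's association inequality,
\[
 \psi(x)\psi'(x)=\E|W|\;\E\,m(|W|)\le\E\big[|W|\,m(|W|)\big]=\E\re W=x.
\]
Hence $D(x^2)=\psi(x)^2-x^2$ is non-increasing.
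\end{proof}

\begin{lemma}\label{lem:certificate}
Let $z_0,\beta,C>0$, and suppose that
\begin{equation}\label{eq:certificate}
 F(z):=f(z)+\beta f(z+z_0)\le C\sqrt{1+z}\qquad(z\ge0).
\end{equation}
Then $\Lambda\le C^2/Q_0$, where $Q_0=\gamma+2\beta f(z_0)+\beta^2f(2z_0)$.
\end{lemma}
\begin{proof}
For $u=(a,\xi)\in\mathcal D$, put $s(u)=\norm\xi_2$ and $z(u)=\norm a_2^2/s(u)^2$. Then $s(u)\sqrt{1+z(u)}=1$. Given $u,v\in\mathcal D$, let $\tau=s(u)s(v)$, and let $Y$ be the sum of the two series in \eqref{eq:kernel}. We have $\E|Y|^2=\tau^2(z(u)+z(v))$. By the invariance of $g$ and Jensen's inequality,
\[
 \cK(u,v)=\tau\,\E f(|Y|^2/\tau^2)\le s(u)s(v)f(z(u)+z(v)).
\]
For a finitely supported probability measure $\mu$ on $\mathcal D$, put $\nu=\sum_u\mu(\{u\})s(u)\delta_{z(u)}$. Then $\iint\cK\,d\mu\,d\mu\le Q(\nu,\nu)$ and $\int\sqrt{1+z}\,d\nu=1$. The measure $\nu_0=\delta_0+\beta\delta_{z_0}$ satisfies $Q(\nu_0,\nu_0)=Q_0$ and $Q(\nu,\nu_0)=\int F\,d\nu\le C$. By \eqref{eq:reverse}, $Q(\nu,\nu)\le C^2/Q_0$.
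\end{proof}

\subsection*{Verification of the inequality}
We use the following parameters. The numbers $B$ satisfy $B\ge z_0-1+D(z_0)$.
\[
\begin{array}{c|ccccc}
 \K&z_0&\beta&C&f(z_0)&B\\ \hline
 \R&36&0.041&1.0439&[6,\ 6.00001]&35.001\\
 \C&24&0.0292&1.031&[4.95028,\ 4.95029]&23.506
\end{array}
\]

We first consider small $z$. By Lemma~\ref{lem:f}, $f(z)\le\gamma(1+z/2)$ and
\[
 f(z+z_0)\le\sqrt{f(z_0)^2+z}\le f(z_0)+\frac z{2f(z_0)}.
\]
Hence $F(z)\le C+\alpha z$, with $\alpha=0.4024$ over $\R$ and $\alpha=0.4461$ over $\C$. We have $C+\alpha z\le C\sqrt{1+z}$ whenever $\alpha(1+\sqrt{1+z})\le C$. This proves \eqref{eq:certificate} on $[0,1.44]$ over $\R$ and on $[0,0.7]$ over $\C$.

Next let $z_1\le z\le z_2$ and $0<A\le1-D(z_1)$. With $w=1/(1+z)$, the monotonicity of $D$ gives
\[
 \frac{F(z)}{\sqrt{1+z}}\le R(w):=\sqrt{1-Aw}+\beta\sqrt{1+Bw}.
\]
Suppose that $z_2<\infty$ and put $w_2=1/(1+z_2)$. If $A^2(1+Bw_2)\ge\beta^2B^2$, then $R'\le0$ on $[w_2,1]$, and so $R(w)\le R(w_2)$. This condition holds for every bounded interval in the table below. For $z_2=\infty$ we use instead the Cauchy--Schwarz inequality
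\[
 R(w)^2\le(A+B)\Big(\frac1B+\frac{\beta^2}A\Big).
\]
The resulting bounds, rounded upwards, are as follows.
\[
\begin{array}{c|c|c|c|c}
 \K&\text{interval}&\text{bound for }f(z_1)&A&\text{bound for }R\\ \hline
 \R&[1.44,4]&1.31221&0.718&1.0414\\
 \R&[4,9]&2.01699&0.931&1.0393\\
 \R&[9,\infty)&3.00077&0.995&1.0437\\ \hline
 \C&[0.7,2]&1.17212&0.326&1.03091\\
 \C&[2,6]&1.60682&0.418&1.03065\\
 \C&[6,10]&2.55408&0.476&1.02985\\
 \C&[10,\infty)&3.24242&0.486&1.03091
\end{array}
\]
Each entry in the last column is smaller than the corresponding $C$, so \eqref{eq:certificate} holds for all $z\ge0$.

Finally, $f(2z_0)\ge\sqrt{2z_0}$ gives $Q_0>1.30414$ over $\R$ and $Q_0>1.1812$ over $\C$. By Lemma~\ref{lem:certificate},
\[
 \Lambda_{\R}\le\frac{1.0439^2}{1.30414}<0.8356,\qquad\Lambda_{\C}\le\frac{1.031^2}{1.1812}<0.9.
\]
Theorem~\ref{thm:numbers} is proved.

\section*{Declarations}
\noindent\textbf{Data availability.} The paper uses no data. All numerical inputs to the proofs are displayed in Section~5.

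\medskip
\noindent\textbf{Use of AI.} The arguments and the text were produced by an AI model.

\end{document}
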